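# Unconditional uniqueness for fractional nonlinear Fokker–Planck equations, and its failure at the critical order

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $\partial_tu+(-\Delta)^s\beta(u)+\operatorname{div}(Db(u)u)=0$ with a bounded measurable field $D$. For $s>1/2$ we prove uniqueness and $L^1$-contraction among all nonnegative distributional solutions, without assuming them bounded. The diffusion may degenerate while the drift is present, and the initial datum may be a measure. We also prove uniqueness of mild solutions with $L^1$ data, a question left open by Barbu and Röckner. The range $s>1/2$ is optimal: for $s\le1/2$ and $d\ge2$, uniqueness fails even for bounded probability densities solving the linear equation with a bounded divergence-free drift. In particular, an SDE driven by a Cauchy process with bounded drift need not be unique in law.

## 1. Introduction

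Let $0<s<1$, $d\ge1$, $T<\infty$, $Q=(0,T)\times\mathbb R^d$, $L=(-\Delta)^s$ and $F(r)=rb(r)$. The functions $b$ and $D$ are always bounded. Consider
$$\partial_tu+L\beta(u)+\operatorname{div}(DF(u))=0,\qquad u(0)=\mu. \tag{1}$$
A *solution* with initial datum a finite measure $\mu$ is a function $u$ with $u,\beta(u)\in L^1(Q)$ such that
$$\iint_Q\big(u\varphi_t-\beta(u)L\varphi+F(u)D\cdot\nabla\varphi\big)+\int\varphi(0)\,d\mu=0\quad\text{for all }\varphi\in C_c^\infty([0,T)\times\mathbb R^d).$$

As in [BR], let $A_0u=L\beta(u)+\operatorname{div}(DF(u))$, with domain $\{u\in L^1:A_0u\in L^1\}$. A *mild solution* is a function $u\in C([0,\infty);L^1)$ such that $u(t)=\lim_{h\to0}u_h^{\lfloor t/h\rfloor}$ in $L^1$ for each $t$, where $u_h^0=u_0$ and $u_h^{j+1}+hA_0u_h^{j+1}=u_h^j$.

### Previous results

For $1/2<s<1$, Barbu and Röckner [BR, Theorem 2.3] construct a mild solution under the following hypotheses: $\beta\in C^1\cap\mathrm{Lip}$, $\beta'>0$ off $0$, $0\le b\in C_b$, $\operatorname{div}D\in L^2_{\rm loc}$ and $(\operatorname{div}D)_-\in L^\infty$. They prove uniqueness [BR, Theorem 3.1] among **bounded** solutions when $b\in C^1$ and either **$\beta'>0$ everywhere or $D=0$**. They leave open the uniqueness of mild solutions with $L^1$ data. Barbu, da Silva and Röckner [BSR] extend the theory to Bernstein functions of $-\Delta$, again with uniqueness among bounded solutions.

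For $s=1$, [BR2] allows degeneracy when $|F'|\le C\beta'$. This excludes $\beta(r)=r^m$, $m>1$, with $b=1$.

More is known for $D=0$. See [PQRV] for energy solutions, [TEJ, GMP2] for bounded distributional solutions, [V, GMP1] for measure data with power nonlinearities, and [BPQ] for very fast diffusion in Lebesgue spaces.

Nonuniqueness is known for $s<1/2$, for Peano-type drifts [TTW] and for the fractal Burgers equation [AA]. It is also known for second-order equations with singular drifts [MS, Lü, CL]. At $s=1/2$, uniqueness in law holds for bounded continuous drifts [K]. I know of no earlier counterexample with bounded drift at $s=1/2$.

### New results

**Hypothesis (H).** The function $\beta$ is continuous on $[0,\infty)$ with $\beta(0)=0$, and $b\ge0$. On compact subintervals of $(0,\infty)$, $b$ is Lipschitz and $\beta$ is increasing and bi-Lipschitz. The field $D\in L^\infty(\mathbb R^d;\mathbb R^d)$ satisfies $\operatorname{div}D\ge-K$ in distributions, for some $K\ge0$.

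This follows from the existence hypotheses of [BR] when $b$ is locally Lipschitz. It permits arbitrary degeneracy at $0$.

**Theorem 1 (degenerate diffusion).** Let $1/2<s<1$ and assume (H).

(a) Let $u,\tilde u\ge0$ be solutions with data $u_0,\tilde u_0\in L^1$. Suppose either that $\liminf_{r\to\infty}\beta(r)/r>0$, or that both solutions are bounded. Then
$$\int(u(t)-\tilde u(t))_+\le\int(u_0-\tilde u_0)_+\quad\text{for a.e. }t. \tag{2}$$

(b) If $\beta(r)=O(r)$ as $r\to0$, every $0\le u_0\in L^1\cap L^\infty$ has a bounded nonnegative solution. If $\beta(r)\le C(r+r^p)$ with $1\le p<\infty$, every $0\le u_0\in L^1\cap L^p$ has a nonnegative solution.

(c) Suppose that $\beta(r)=O(r)$ as $r\to0$, and that
$$\beta\text{ is bi-Lipschitz and }F\text{ is Lipschitz on }[1,\infty). \tag{G}$$
Then every finite measure $\mu\ge0$ has exactly one nonnegative solution.

For example, $\partial_tu+Lu^m+\operatorname{div}(Du)=0$ is well posed for nonnegative data in $L^1\cap L^m$, for every $m\ge1$.

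For nondegenerate diffusion no sign or divergence condition is needed. Write $\|\mu\|_{-\gamma}=\sup\{\int\phi\,d\mu:\|\phi\|_{C^\gamma}\le1\}$.

**Theorem 2 (measurable coefficients).** Let $1/2<s<1$. Let $B(t,x,r)\in\mathbb R$ and $G(t,x,r)\in\mathbb R^d$ be Borel, vanish at $r=0$, and be Lipschitz in $r\ge0$, with $0<\lambda\le\partial_rB\le\Lambda$ and $|\partial_rG|\le\Lambda$. For every finite measure $\mu\ge0$, the problem
$$\partial_tu+LB(t,x,u)+\operatorname{div}G(t,x,u)=0,\qquad u(0)=\mu$$
has exactly one distributional solution $0\le u\in L^1(Q)$. For a.e. $t$,
$$\int(u(t)-\tilde u(t))_+\le(\mu-\tilde\mu)_+(\mathbb R^d),\qquad \|u(t)-\tilde u(t)\|_1\le Ct^{-\gamma/(2s)}\|\mu-\tilde\mu\|_{-\gamma}. \tag{3}$$
Here $C$ and $\gamma\in(0,1)$ depend only on $d,s,\lambda,\Lambda,T$.

**Theorem 3 (mild solutions).** Let $1/2<s<1$. Let $\beta:\mathbb R\to\mathbb R$ be Lipschitz and strictly increasing, with $\beta(0)=0$.

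(a) If $|F(r)-F(r')|\le C|\beta(r)-\beta(r')|$ on $\mathbb R$, then $A_0$ is accretive in $L^1$. Hence every $u_0\in L^1$ has at most one mild solution.

(b) Suppose instead that $\beta\in C^1$, $\beta'>0$ off $0$, $\liminf_{|r|\to\infty}\beta(r)/r>0$, $b\ge0$ is locally Lipschitz, and $\operatorname{div}D\ge-K$. Then every $0\le u_0\in L^1$ has at most one mild solution. If also $\beta'(0)>0$, then $A_0$ is $m$-accretive and uniqueness holds for every $u_0\in L^1$.

**Theorem 4 (sharpness).** Let $d\ge2$ and $0<s\le1/2$. There is a bounded, compactly supported, divergence-free field $D=D(x)$ with the following property. For every $T$, the equation
$$\partial_tu+Lu+\operatorname{div}(Du)=0$$
has infinitely many solutions on $(0,T)$ that are bounded probability densities and share the same smooth initial datum.

Thus the endpoint $s=1/2$, which is included in the statement of Theorem 3.1 in the arXiv version of [BR], must be excluded there.

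Finally, let $S$ be the Lévy process with generator $-L$. Consider
$$dX_t=D(X_t)b(u(t,X_t))\,dt+\Big(\frac{\beta(u)}u\Big)^{1/(2s)}(t,X_{t-})\,dS_t, \tag{4}$$
where $u(t,\cdot)$ is the density of $X_t$ for a.e. $t$. The value of the quotient on $\{u=0\}$ is immaterial; take it to be $1$.

**Corollary 5.**

(a) Let $1/2<s<1$ and let $D$ be bounded and Borel. On $[0,\infty)$, let $F$ be Lipschitz and let $\beta$ be increasing and bi-Lipschitz with $\beta(0)=0$. For every initial law, (4) has a weak solution, and it is unique in law among all weak solutions.

(b) Under the hypotheses of Theorem 1(c), (4) has a weak solution for every initial law, and its time marginals are unique.

(c) With $s$ and $D$ as in Theorem 4, uniqueness in law fails for $dX_t=D(X_t)dt+dS_t$.

Part (a) removes the bounded-density assumption of [BR, Theorem 4.2] for these coefficients. We do not treat merely continuous $b$, or sign-changing data when $\beta$ degenerates.

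**Methods.** The positive results use duality. The coefficients are regularized by quotients of convolutions, as in proofs of the superposition principle [F]. Degeneracy is handled by lifting one solution off zero, a classical device for the porous medium equation (see [ACP]). The counterexample draws on convex integration for transport equations [MS] and on Nadirashvili's multiscale example [N]. Its key feature is that successive drift increments have disjoint supports.

## 2. Preliminaries

Let $u\ge0$ be a solution, and write $B,G$ for the two nonlinear terms. For a.e. $t$ and all $\chi\in C_c^\infty$,
$$\int u(t)\chi=\int\chi\,d\mu+\int_0^t\!\!\int(-BL\chi+G\cdot\nabla\chi).$$
Using cutoffs $\chi(x/R)$ with $R\ge1$ gives
$$\int u(t)=\mu(\mathbb R^d),\qquad \int_{|x|>2R}u(t)\le\mu(|x|>R)+CR^{-s}\big(\|B\|_{L^1(Q)}+\|G\|_{L^1(Q)}\big). \tag{5}$$
So $u(t)dx$ has a narrowly continuous version starting at $\mu$. For a.e. $t_0$, $u$ is a solution on $(t_0,T)$ with datum $u(t_0)\in L^1$. By tightness and Arzelà–Ascoli, narrow convergence of nonnegative measures implies convergence in $\|\cdot\|_{-\gamma}$.

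Put $\omega=\langle x\rangle^{-d-2s}$ and $\varpi=\langle x\rangle^{-d-s}$. Splitting the singular integral for $L$ at distance $1$ shows that, for $W\in\{\omega,\varpi\}$,
$$|\phi|+|\nabla\phi|+|\nabla^2\phi|\le W\quad\Longrightarrow\quad|L\phi|\le CW. \tag{6}$$

We use the norm $\|f\|_{H^s}^2=\|f\|_2^2+\|L^{1/2}f\|_2^2$ and write $H^\infty=\bigcap_kH^k$. Our mollifier is $\rho_\delta=C_d\delta^{-d}e^{-\langle x/\delta\rangle}$, with integral one. It satisfies $|\nabla^k\rho_\delta|\le C_{k,\delta}\rho_\delta$.

We need the following special case of [SS, Theorem 1.1].

**Hölder estimate.** Let $1/2\le s<1$, $0<\lambda\le a\le\Lambda$ and $|c|\le\Lambda$. A bounded classical solution of $\phi_t+aL\phi-c\cdot\nabla\phi=0$ on $[-1,0]\times\mathbb R^d$ satisfies $[\phi(0)]_{C^\gamma(B_{1/2})}\le C\|\phi\|_\infty$. The constants $C,\gamma>0$ depend only on $d,s,\lambda,\Lambda$.

**Lemma 6.** Let $0<s<1$. Let $a,c$ be measurable in $t$ and smooth in $x$, with
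$$0<\lambda\le a\le m(t),\quad m\in L^1(0,T),\quad |c|\le\Lambda,\quad|\nabla^ka|\le C_ka,\quad|\nabla^kc|\le C_k\quad(k\ge1).$$
Let $\psi\in H^\infty$ with $\psi/\omega$ bounded. Then
$$\phi_t+aL\phi-c\cdot\nabla\phi=0,\qquad\phi(0)=\psi$$
has a solution, absolutely continuous in $t$, with the following properties.

1. We have $\inf\psi\le\phi\le\sup\psi$, and $\nabla^k\phi/\varpi$ is bounded for each $k$.
2. Let $E(t)=\exp(C_0\int_0^tm)$, with $C_0=C_0(d,s,\Lambda/\lambda)$. Then $|\phi|\le\|\psi/\omega\|_\infty E\omega$. If $\psi=\omega$, then also $\phi\ge\omega/E$.
3. If $s>1/2$, then $\iint_Q(a|L\phi|^2+|\nabla\phi|^2)\le C\|\psi\|_{H^s}^2$.
4. If $s>1/2$ and $a\le\Lambda$, then $\|\phi(t)\|_{C^\gamma}\le Ct^{-\gamma/(2s)}\|\psi\|_\infty$.

The constants in 3 and 4 depend only on $d,s,\lambda,\Lambda,T$.

*Proof.* Extend $a,c,m$ by $\lambda,0,\lambda$ and mollify them in time. This preserves the hypotheses, and the bounds below are uniform in the mollification. By Arzelà–Ascoli we may therefore assume that the coefficients are smooth in $t$.

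Put $\sigma=\sqrt a$ and $\theta=\partial^\alpha\phi$, where $|\alpha|\le k$. Since $\|\sigma\|_{C^1}\le C\sqrt m$,
$$\int a\theta L\theta=\|L^{1/2}(\sigma\theta)\|_2^2-\frac{c_{d,s}}2\iint\frac{(\sigma(x)-\sigma(y))^2}{|x-y|^{d+2s}}\theta(x)\theta(y)\ge\|\sigma\theta\|_{H^s}^2-Cm\|\theta\|_2^2.$$
For $0\ne\alpha'\le\alpha$ we have $\|\sigma^{-1}\partial^{\alpha'}a\|_{C^1}\le C\sqrt m$. The $H^s$–$H^{-s}$ duality gives
$$\Big|\int\theta\,\partial^{\alpha'}a\,L\partial^{\alpha-\alpha'}\phi\Big|\le C\sqrt m\,\|\sigma\theta\|_{H^s}\|\phi\|_{H^k}.$$
The transport term contributes at most $C\|\phi\|_{H^k}^2$. Hence $\frac d{dt}\|\phi\|_{H^k}^2\le Cm\|\phi\|_{H^k}^2$. The same estimate holds for the equation truncated to frequencies $|\xi|\le n$. Letting $n\to\infty$ gives a solution in $C^1([0,T];H^k)$ for all $k$.

By (6), $|aL\omega-c\cdot\nabla\omega|\le C_0m\omega$. The maximum principle gives 2 and the first part of 1. Interpolating on unit balls between $|\phi|\le C\omega$ and the $C^n$ bound gives $|\nabla^k\phi|\le C\omega^{1-k/n}$. Taking $n$ large completes 1.

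If $s>1/2$, then $|\xi|\le\eta|\xi|^{2s}+C_\eta|\xi|^s$ for every $\eta>0$. Multiplying the equation by $L\phi$ gives
$$\frac12\frac d{dt}\|L^{1/2}\phi\|_2^2+\int a|L\phi|^2\le\Lambda\|\nabla\phi\|_2\|L\phi\|_2\le\frac\lambda2\|L\phi\|_2^2+C\|L^{1/2}\phi\|_2^2.$$
Gronwall's lemma gives 3.

For 4, apply the Hölder estimate to $(\tau,y)\mapsto\phi(t+t\tau,x_0+t^{1/(2s)}y)$ for each $x_0$. The rescaled drift is bounded by $T^{1-1/(2s)}\Lambda$. ∎

## 3. Comparison under one-sided integrability

The next lemma allows one of $z_+,z_-$ to be merely integrable. This is what removes the boundedness assumption.

**Lemma 7.** Let $s>1/2$, and let $a\ge\lambda>0$ and $|c|\le\Lambda$ be measurable on $Q$. Suppose $\varpi az\in L^1(Q)$, $z_0\in L^1$, and
$$\iint_Qz(\varphi_t-aL\varphi+c\cdot\nabla\varphi)+\int z_0\varphi(0)\ge0\quad\text{for }0\le\varphi\in C_c^\infty([0,T)\times\mathbb R^d).$$
Assume one of the following:

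(i) $az_+\in L^1(Q)$, $az_-\in L^\infty(Q)$, and $(z+\varepsilon)_+\in L^\infty(0,T;L^1)$ for some $\varepsilon>0$;

(ii) $a\le\Lambda$, and at least one of $z_+,z_-$ is in $L^2(Q)$.

Then $\int z_+(t)\le\int(z_0)_+$ for a.e. $t$. In case (ii), also
$$\int z_+(t)\le Ct^{-\gamma/(2s)}\|z_0\|_{-\gamma},$$
with $C,\gamma$ as in Lemma 6.

*Proof.* **Regularization.** With convolutions in $x$, set
$$P=\rho_\delta*z_+,\quad N=\rho_\delta*z_-,\quad A^\pm=\rho_\delta*(az_\pm),\quad a_\delta=\frac{A^++A^-}{P+N},\quad c_\delta=\frac{\rho_\delta*(c|z|)}{P+N}.$$
At times when $z(t)=0$, put $a_\delta=\lambda$ and $c_\delta=0$. Then $a_\delta\ge\lambda$ and $|c_\delta|\le\Lambda$. The derivative bounds of Lemma 6 follow from those of $\rho_\delta$.

In case (ii), $a_\delta\le m:=\Lambda$. In case (i), the sets $\{z(t)>-\varepsilon/2\}$ have uniformly bounded measure. Since $\rho_\delta>0$, the function $N$ is then bounded below by a positive constant depending on $\delta$. Thus
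$$a_\delta\le m(t):=C_\delta\big(1+\|(az_+)(t)\|_1\big),\qquad m\in L^1(0,T).$$

**The errors.** Define
$$e=\rho_\delta*(az)-a_\delta(P-N)=\frac{2(A^+N-A^-P)}{P+N},\qquad e'=\rho_\delta*(cz)-c_\delta(P-N).$$
The same algebra for $e'$ gives $|e'|\le4\Lambda\min(P,N)$. We claim that
$$\iint_Q\big(e^2/a_\delta+|e'|^2\big)\to0\quad\text{as }\delta\to0. \tag{7}$$

In case (i), use
$$e^2/a_\delta\le4(A^+N+A^-P),\qquad\min(P,N)^2\le A^+N/\lambda.$$
Here $A^+\to az_+$ and $P\to z_+$ in $L^1(Q)$. Also $N\to z_-$ and $A^-\to az_-$ boundedly and locally in measure. So both products tend in $L^1(Q)$ to $az_+z_-=0$.

In case (ii), $|e|\le4\Lambda\min(P,N)$ as well. If $z_+\in L^2(Q)$, then
$$\min(P,N)\le|P-z_+|+\min(z_+,N)\to0\quad\text{in }L^2(Q),$$
by dominated convergence for the second term. The case $z_-\in L^2(Q)$ is symmetric. This proves (7).

**Duality.** Let $\tau$ be a Lebesgue point of $t\mapsto\varpi z(t)\in L^1$. Let $\psi\in C_c^\infty$ with $0\le\psi\le1$. Lemma 6, with time reversed, gives a solution of
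$$\phi_t-a_\delta L\phi+c_\delta\cdot\nabla\phi=0\ \text{ on }(0,\tau),\qquad\phi(\tau)=\psi,$$
with $0\le\phi\le1$.

The function $\varphi=\rho_\delta*\phi$ satisfies $|\nabla^k\varphi|\le C\varpi$ and $|\varphi_t|\le Cm\varpi$. In both cases $m\varpi z\in L^1(Q)$. By cutoff, mollification and (6), $\varphi$ is therefore an admissible test function on $[0,\tau]$. We obtain
$$\int z(\tau)\,\rho_\delta*\psi\le\int z_0\,\rho_\delta*\phi(0)+\int_0^\tau\!\!\int(-eL\phi+e'\cdot\nabla\phi).$$
The last term tends to zero by (7), Cauchy–Schwarz and Lemma 6(3). The first term on the right is at most $\int(z_0)_+$. In case (ii) it is also at most $C\tau^{-\gamma/(2s)}\|z_0\|_{-\gamma}$, by Lemma 6(4). Let $\delta\to0$ and take the supremum over $\psi$. ∎

We apply Lemma 7 to differences $z=u-v$, with
$$a=\frac{\beta(u)-\beta(v)}{u-v},\qquad c=D\,\frac{F(u)-F(v)}{u-v}, \tag{8}$$
or with the analogous quotients of $B$ and $G$. Where $u=v$ we set $a=\lambda$ and $c=0$. Any integrable upper bound for the initial difference can serve as $z_0$. Case (ii) already recovers the uniqueness theorem of [BR] for $\beta'>0$ and $1/2<s<1$, including sign-changing solutions.

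## 4. Proof of Theorem 2

**Step 1: bounded data.** Let $0\le f\in L^1\cap L^\infty$, and extend $B,G$ as odd functions of $r$. We use the Gelfand triple $L^2\subset H^{-s}\subset H^{-2s}$, where $H^{-s}$ has inner product $\int yJy'$ with $J=(1+L)^{-1}$.

The map $\mathcal A(t)y=LB(t,\cdot,y)+\operatorname{div}G(t,\cdot,y)$ is uniformly Lipschitz from $L^2$ to $H^{-2s}$ and vanishes at $0$. Let $z,w,g$ be the differences of two arguments $y,y'$ and of the corresponding values of $B$ and $G$. Then
$$\langle\mathcal Ay-\mathcal Ay',z\rangle=\int w(z-Jz)-\int g\cdot\nabla Jz\ge\frac\lambda2\|z\|_2^2-C\|z\|_{H^{-s}}^2.$$
Here we used that, because $s>1/2$,
$$\frac{1+|\xi|}{1+|\xi|^{2s}}\le\eta+C_\eta(1+|\xi|^{2s})^{-1/2}\quad\text{for every }\eta>0.$$

Thus $\mathcal A$ is hemicontinuous, weakly monotone, coercive and of linear growth. The standard variational existence theorem ([LR, Theorem 4.2.4], with zero noise) gives a solution $y^f\in L^2(Q)\cap C([0,T];H^{-s})$ with $y^f(0)=f$. Lemma 7(ii), applied to $\pm y^f$, shows that $y^f\ge0$ and $y^f\in L^1(Q)$. Applied to $\pm(y^f-y^{\tilde f})$, it gives (3) for these solutions.

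**Step 2: integrable data.** Let $u\ge0$ be any solution with datum $u_0\in L^1$. Then $(u-y^f)_-\le y^f\in L^2(Q)$. Lemma 7(ii) applies to $\pm(u-y^f)$ and gives
$$\|u(t)-y^f(t)\|_1\le\|u_0-f\|_1.$$
By approximation, (3) holds for all nonnegative solutions with $L^1$ data.

**Step 3: measures.** Let $u,\tilde u\ge0$ be solutions with data $\mu,\tilde\mu$. Apply Step 2 from admissible starting times $t_j\downarrow0$. Since $u(t_j)\to\mu$ and $\tilde u(t_j)\to\tilde\mu$ in $\|\cdot\|_{-\gamma}$, the second estimate in (3) follows. This proves uniqueness.

For existence, take $f_j=\rho_{1/j}*\mu$. By (3) and conservation of mass, $(y^{f_j})$ is Cauchy in $L^1(Q)$. Its limit is a solution with datum $\mu$. The first estimate in (3) passes to the limit. ∎

## 5. Proof of Theorem 1

Put $\nu=\operatorname{div}D+K\ge0$, $\kappa=K\|b\|_\infty$, and
$$\mathcal N[v]=v_t+L\beta(v)+\operatorname{div}(DF(v)).$$
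We use two facts about the quotients (8), for $u\ge0$ and $v\ge\varepsilon>0$.

* **(Q1)** Under (G), we have $\lambda\le a\le\Lambda$ and $|c|\le\Lambda$, with positive constants depending on $\varepsilon$ but not on $u,v$. To check this, separate $u\ge v/2$ from $u<v/2$. The same holds without (G) when $u,v$ range over a bounded set.
* **(Q2)** If $\liminf_{r\to\infty}\beta(r)/r>0$ and $v\le R$, then $a\ge\lambda>0$ and $|c|\le\Lambda$, with constants depending on $\varepsilon$ and $R$. To check this, separate $u<\varepsilon/2$, $\varepsilon/2\le u\le2R$ and $u>2R$.

For $k>0$, let $\ell_k$ solve $\ell'=KF(\ell)$ with $\ell(0)=k$. Then
$$k\le\ell_k\le ke^{\kappa T},\qquad\mathcal N[\ell_k]=F(\ell_k)\nu.$$
By uniqueness for this ODE, $F(\ell_k)$ is either identically zero or strictly positive on $[0,T]$.

Choose $k_n\downarrow0$ so that $\varepsilon_n=\ell_{k_n}$ satisfies
$$\varepsilon_{n+1}\le\varepsilon_n\le1,\qquad F(\varepsilon_{n+1})\le F(\varepsilon_n)\quad\text{on }[0,T].$$
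If $F$ has positive zeros accumulating at $0$, take the $k_n$ among them. Otherwise, let $k_n$ decrease fast enough.

Fix $0\le f\in L^1\cap L^\infty$.

**Step 1: supersolutions under (G).** Apply Step 1 of Section 4 with
$$B=\beta(\varepsilon_n(t)+r)-\beta(\varepsilon_n(t)),\qquad G=D\,\big(F(\varepsilon_n(t)+r)-F(\varepsilon_n(t))\big).$$
We obtain $0\le y_n\in L^2(Q)$ with $\int y_n(t)=\int f$. The function $v_n=y_n+\varepsilon_n$ satisfies
$$v_n\ge k_n,\qquad\mathcal N[v_n]=F(\varepsilon_n)\nu\ge0,\qquad v_n(0)=f+k_n.$$
Since $(v_{n+1}-v_n)_+\le y_{n+1}$, Lemma 7(ii) and (Q1) give $v_{n+1}\le v_n$. Let $u^f=\lim v_n$. By Fatou's lemma, $\int u^f(t)\le\int f$.

**Step 2: removing (G).** Let $M=\|f\|_\infty+1$. For a level $R\ge M$ chosen below, replace $\beta(r)$ by $\beta(R)+r-R$ and $b(r)$ by $b(R)$ when $r\ge R$. The modified functions satisfy (G), so Step 1 applies to them.

We construct a function $V$ with $M\le V\le R$ and $\mathcal N[V]\ge\eta\nu$ for some $\eta>0$.

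* If $F(k)>0$ for some $k\ge M$, take $R=ke^{\kappa T}$ and $V=\ell_k$.
* Otherwise $F=0$ on $[M,\infty)$, and we take $R=M+1$. The kernel $p_t$ of $e^{-tL}$ satisfies $\|\nabla p_t\|_1=Ct^{-1/(2s)}$. Since $s>1/2$, the function $\Theta=(1+L)^{-1}\operatorname{div}D$ is bounded. Define $V$ by
$$\beta(V)=\beta(M)+\eta\big(C_1t+\Theta+\|\Theta\|_\infty\big),\qquad C_1=\operatorname{Lip}(\beta|_{[M,R]})\,(K+\|\Theta\|_\infty).$$
For small $\eta$ we have $M\le V\le R$. Moreover $V_t\ge\eta(K+\|\Theta\|_\infty)$, $L\beta(V)=\eta(\operatorname{div}D-\Theta)$ and $F(V)=0$. Hence $\mathcal N[V]\ge\eta\nu$.

For large $n$ we have $F(\varepsilon_n)\le\eta$. Also $v_n(0)\le V(0)$ and $(v_n-V)_+\le y_n$. Lemma 7(ii) gives $v_n\le V\le R$. So for large $n$, all conclusions of Step 1 hold for the original equation, and $k_n\le v_n\le R$.

**Step 3: proof of (a).** If both solutions are bounded, we may modify $\beta$ above their bound. So assume $\liminf_{r\to\infty}\beta(r)/r>0$.

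For $z=u-v_n$ we have (Q2), together with
$$az_+\le\beta(u),\qquad az_-\le\beta(R),\qquad(z+k_n)_+\le u.$$
By (5), Lemma 7(i) applies. Letting $n\to\infty$ gives
$$\int(u-u^f)_+(t)\le\int(u_0-f)_+.$$
Since $\int u(t)=\int u_0$ and $\int u^f(t)\le\int f$, it follows that
$$\int(u^f-u)_+(t)\le\int(u_0-f)_++\int(f-u_0)=\int(f-u_0)_+.$$
The same inequalities hold for $\tilde u$. Therefore
$$\int(u-\tilde u)_+(t)\le\int(u_0-f)_++\int(f-\tilde u_0)_+.$$
Letting $f\to u_0$ in $L^1$ proves (2).

**Step 4: proof of (b).** If $\beta(r)=O(r)$ at $0$, then $\beta(u^f)\in L^1(Q)$. Also $F(\varepsilon_n)\nu\to0$ in distributions. By dominated convergence, $u^f$ is a bounded solution with datum $f$.

Lemma 7(ii), applied to $u^f-\ell_k$, gives $\int(u^f(t)-ke^{\kappa T})_+\le\int(f-k)_+$. For $p>1$, multiply by $k^{p-2}$ and integrate in $k$ to obtain
$$\|u^f(t)\|_p^p\le e^{(p-1)\kappa T}\|f\|_p^p.$$
For $p=1$ this follows from (5).

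Now take $f_j=\min(u_0,j)$. By (a), the $u^{f_j}$ increase. If $\beta(r)\le C(r+r^p)$ and $u_0\in L^1\cap L^p$, then $u^{f_j}$ and $\beta(u^{f_j})$ are bounded in $L^1(Q)$. By monotone and dominated convergence, the limit is a solution.

**Step 5: proof of (c).** Here Step 1 applies without modification. Let $0\le f,g\in L^1\cap L^\infty$, and let $y_n,v_n$ be built from $f$. By (Q1) and Lemma 7(ii),
$$\int(u^g-v_n)_+(t)\le C_nt^{-\gamma_n/(2s)}\|g-f\|_{-\gamma_n},$$
where $C_n,\gamma_n$ do not depend on $f,g$.

Put $\eta_n=k_ne^{\kappa T}$. For any $u\ge0$,
$$(u-y_n)_+\le(u-v_n)_++\min(u,\eta_n).$$
Since $y_n$ and $u^f$ have equal mass and $u^f\le v_n$,
$$\int(y_n-u^f)_+=\int(u^f-y_n)_+\le\int\min(u^f,\eta_n).$$
Combining these bounds, we obtain for $u=u^g$ and $\tilde u=u^f$
$$\int(u-\tilde u)_+(t)\le C_nt^{-\gamma_n/(2s)}\|u_0-\tilde u_0\|_{-\gamma_n}+\int\min(u(t),\eta_n)+\int\min(\tilde u(t),\eta_n). \tag{9}$$
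By (a) and approximation, (9) holds for all nonnegative solutions with $L^1$ data.

Suppose $u,\tilde u$ have the same measure datum. Apply (9) from admissible starting times $t_j\downarrow0$. Letting $j\to\infty$ and then $n\to\infty$ gives $u\le\tilde u$. By symmetry, $u=\tilde u$.

For existence, take $f_j=\rho_{1/j}*\mu$. Since $\beta(r)\le Cr$, (5) shows that the family $u^{f_j}(t)$ is uniformly tight. Hence the last two terms in (9) tend to zero as $n\to\infty$, uniformly in $j$. So $(u^{f_j})$ is Cauchy in $L^1(Q)$, and its limit is a solution with datum $\mu$. ∎

## 6. Proof of Theorem 3

**Lemma 8.** Let $s>1/2$, $c\in L^\infty$, and $w,g\in L^1+L^\infty$. Suppose $Lw+\operatorname{div}(cw)\le g$ in distributions, and $(kw+g)_+\in L^1$ for all large $k$. Then
$$\int_{\{w>0\}}g+\int_{\{w=0\}}g_+\ge0.$$

*Proof.* Let $R_k=(k+L)^{-1}=\int_0^\infty e^{-kt}e^{-tL}dt$. By (6), $p_t*\varpi\le e^{Ct}\varpi$. We also have the standard bound $|\nabla p_t|\le Ct^{-1/(2s)}p_t$ (see [BJ]). So, in the norm $\|\cdot/\varpi\|_\infty$, the operator $R_k$ is bounded for large $k$, and $\|\nabla R_k\|\to0$ as $k\to\infty$.

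Fix a large $k$ and $\psi\in C_c^\infty$ with $0\le\psi\le1$. Put $c_n=\rho_{1/n}*c$. The Neumann series $\phi_n=\sum_{j\ge0}R_k(c_n\cdot\nabla R_k)^j\psi$ solves
$$k\phi_n+L\phi_n-c_n\cdot\nabla\phi_n=\psi,$$
and $|\phi_n|+|\nabla\phi_n|+|L\phi_n|\le C\varpi$ uniformly in $n$. Since $2s>1$, bootstrapping in Hölder spaces shows that $\phi_n$ is smooth. The maximum principle gives $0\le k\phi_n\le1$.

Test the inequality with $\rho_\delta*\phi_n$ and let $\delta\to0$. This gives
$$\int w\psi\le\int(kw+g)\phi_n+\int w(c-c_n)\cdot\nabla\phi_n.$$
The last term tends to zero by dominated convergence. Taking the supremum over $\psi$ yields $\int[(kw+g)_+-kw_+]\ge0$. As $k\to\infty$, the integrand decreases to $g\mathbf 1_{\{w>0\}}+g_+\mathbf 1_{\{w=0\}}$. ∎

Suppose that $u+hA_0u=f$ and $v+hA_0v=\tilde f$ in $L^1$, and that $|F(u)-F(v)|\le C|\beta(u)-\beta(v)|$ a.e. Apply Lemma 8 with $w=\beta(u)-\beta(v)$ and $g=(f-\tilde f-u+v)/h$, and then exchange $u$ and $v$. Since $w$ and $u-v$ have the same sign, we get
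$$\|u-v\|_1\le\|f-\tilde f\|_1. \tag{10}$$
This proves (a), because the discrete scheme then has at most one solution.

For (b), let $\kappa=K\|b\|_\infty$ and $h\kappa\le1/2$. We claim that every solution of $u+hA_0u=f$ satisfies
$$\|u_\pm\|_\infty\le2\|f_\pm\|_\infty. \tag{11}$$
Let $M>2\|f_+\|_\infty$ and $w=\beta(u)-\beta(M)$. By the hypotheses, $D(F(u)-F(M))=cw$ with $c$ bounded. Moreover
$$Lw+\operatorname{div}(cw)\le g:=(f-u)/h+\kappa M.$$
We have $(kw+g)_+\in L^1$ once $k\beta(M)\ge\kappa M$, and $g<0$ on $\{w\ge0\}$. Lemma 8 forces $u\le M$. The lower bound is symmetric, so (11) holds.

If $u_0\ge0$, then (11) shows that all $u_h^j$ are nonnegative. They have the mass of $u_0$, since testing with cutoffs gives $\int A_0u=0$. The step functions therefore converge in $L^1(Q)$. Summation by parts shows that any mild solution is a nonnegative solution of (1). It is unique by Theorem 1(a).

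Now assume $\beta'(0)>0$, and let $f\in L^1\cap L^\infty$. Outside $[-2\|f\|_\infty,2\|f\|_\infty]$, continue $\beta$ affinely as a $C^1$ function and continue $b$ by constants. Then $0<\lambda\le\beta'\le\Lambda$, and the modified operator $\tilde A_0$ is accretive by (a).

Given $f'\in L^1$ and $\tau>0$, put $k=1/(\lambda\tau)$. In terms of $w=\beta(v)$, the equation $v+\tau\tilde A_0v=f'$ reads
$$w=R_k\Big[kw-\tau^{-1}\beta^{-1}(w)+\tau^{-1}f'-\operatorname{div}\big(DF(\beta^{-1}(w))\big)\Big].$$
The right side has Lipschitz constant at most $1-\lambda/\Lambda+Ck^{1/(2s)-1}$ in $L^1$. This is less than $1$ for small $\tau$. So $\tilde A_0$ is $m$-accretive, and $v+h\tilde A_0v=f$ has a solution. By (11), $|v|\le2\|f\|_\infty$, so $v+hA_0v=f$.

Since $v$ is bounded, the condition needed for (10) holds for every $u$ in the domain of $A_0$. Thus
$$\|u-v\|_1\le\|u+hA_0u-f\|_1.$$
By density of $L^1\cap L^\infty$ and the triangle inequality, $A_0$ is accretive. It is closed and $I+hA_0$ has dense range, so it is $m$-accretive. ∎

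## 7. Proof of Theorem 4

Let $d\ge2$ and $0<s\le1/2$. We first construct a bounded divergence-free $D$ and a continuous $z\ne0$ such that
$$z+Lz+\operatorname{div}(Dz)=0,\qquad|z|\le C\omega. \tag{12}$$

**A linear estimate.** Let $D\in C_c^\infty$ be divergence free and let $f\in H^\infty$. Then $(1+L+D\cdot\nabla)y=f$ has a solution $y\in H^\infty$, and for all $\varrho>0$,
$$\|y\|_{H^s}\le\|f\|_{H^{-s}},\qquad\|y\|_\infty\le C\varrho^{2s}\|f\|_\infty+C\varrho^{-d/2}\|y\|_2. \tag{13}$$
The constant $C$ is independent of $D$.

To see this, add $-\epsilon\Delta$ and use the Lax–Milgram theorem. Testing with $y$ gives the first bound. Differentiating the equation gives
$$\|y\|_{H^{k+s}}^2\le C_{k,D}\big(\|y\|_{H^k}^2+\|f\|_{H^k}^2\big).$$
By interpolation, all Sobolev norms are bounded uniformly in $\epsilon$, and we let $\epsilon\to0$.

For the second bound, we may assume $y(x_0)=\|y\|_\infty$ at some point $x_0$. Then $\nabla y(x_0)=0$, so
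$$\|f\|_\infty\ge Ly(x_0)\ge c_{d,s}\int_{|h|>\varrho}\frac{y(x_0)-y(x_0+h)}{|h|^{d+2s}}\,dh\ge c_1\varrho^{-2s}\|y\|_\infty-c_2\varrho^{-d/2-2s}\|y\|_2.$$

**Periodic profiles.** Fix a smooth $2\pi$-periodic function $\Gamma\ge0$, not identically zero, with $|\Gamma'|\le1/2$. Choose it to vanish near a nondegenerate compact interval $I$. Set
$$q=\Gamma',\qquad p=-(-\partial_y^2)^{1-s}\Gamma.$$
Both functions are smooth and periodic with mean zero, and $(-\partial_y^2)^sp=q'$. On $I$,
$$p(y)=c_{1,1-s}\int_{\mathbb R}\Gamma(y')\,|y-y'|^{2s-3}\,dy'.$$
This is strictly convex, so $p$ is not constant on $I$. Hence there is a smooth periodic $H$, supported in $I+2\pi\mathbb Z$, such that $H'p$ has mean $-1$. Note that $H$ and $q$ have disjoint supports. Put $\Lambda_0=\|H'\|_\infty+1$.

For $i\in\{1,2\}$, call a triple $(z,D,r)$ *$i$-admissible* if:

* $z\in H^\infty$, and $D$ and $r$ are smooth with disjoint compact supports in the unit ball $B_1$;
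* $\operatorname{div}D=0$ and $|D|\le\Lambda_0$;
* $(1+L+D\cdot\nabla)z=\partial_ir$.

**Lemma 9.** Let $(z,D,r)$ be $i$-admissible and let $j=3-i$. For any $\vartheta\in C_c^\infty$ and $\eta>0$, there is a $j$-admissible triple $(z',D+W,r')$ such that $W$ and $D$ have disjoint supports and
$$\|r'\|_\infty\le\tfrac12\|r\|_\infty,\qquad\|z'-z\|_\infty\le\|p\|_\infty\|r\|_\infty+\eta,\qquad\Big|\int(z'-z)\vartheta\Big|\le\eta.$$

*Proof.* Choose $\chi\in C_c^\infty(B_1\setminus\operatorname{supp}D)$ with $0\le\chi\le1$ and $\chi=1$ near $\operatorname{supp}r$. For large $N$, put
$$\Psi=N^{-1}\chi H(Nx_j),\qquad W=(\partial_j\Psi)e_i-(\partial_i\Psi)e_j,$$
$$\zeta=r\,p(Nx_j),\qquad r'=N^{2s-1}r\,q(Nx_j).$$
Then $\operatorname{div}W=0$ and $W=\chi H'(Nx_j)e_i+O(1/N)$. Near $\operatorname{supp}r$ we have exactly $W=H'(Nx_j)e_i$.

The supports of $D$, $W$ and $r'$ are pairwise disjoint. In particular $|D+W|\le\Lambda_0$ for large $N$. Since $s\le1/2$, we have $\|r'\|_\infty\le\frac12\|r\|_\infty$.

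Let $f_N=(1+L+(D+W)\cdot\nabla)(z+\zeta)-\partial_jr'$. Using $D\cdot\nabla\zeta=0$, we find
$$f_N=\partial_ir\,(1+H'p)(Nx_j)+W\cdot\nabla z+\zeta-N^{2s-1}\partial_jr\,q(Nx_j)+\big[L\zeta-N^{2s}r\,q'(Nx_j)\big].$$
We claim that
$$\sup_N\|f_N\|_\infty<\infty,\qquad\|f_N\|_{H^{-s}}\to0. \tag{14}$$

Both properties hold for any family of functions whose Fourier transforms are bounded by
$$\sum_{k\ne0}\alpha_k\,g(\xi-kNe_j),\qquad\text{with }\alpha_k\ge0,\quad\sum\alpha_k<\infty,\quad g\in L^1\cap L^2. \tag{15}$$
Up to a compactly supported $O(1/N)$ remainder, each of the first four terms of $f_N$ is a bounded multiple of a fixed $C_c^\infty$ function times a smooth mean-zero periodic function of $Nx_j$. Such a product satisfies (15).

Let $\hat p_k$ be the Fourier coefficients of $p$. The Fourier transform of the bracket is
$$\sum_{k\ne0}\hat p_k\big(|\xi|^{2s}-|kN|^{2s}\big)\hat r(\xi-kNe_j).$$
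Since $2s\le1$, we have $\big||\xi|^{2s}-|kN|^{2s}\big|\le|\xi-kNe_j|^{2s}$. So (15) holds with $g=|\xi|^{2s}|\hat r|$. This proves (14).

Solve $(1+L+(D+W)\cdot\nabla)y_N=-f_N$. By (13) and (14), $\|y_N\|_\infty\to0$: let $N\to\infty$ first and then $\varrho\to0$. Also $\int\zeta\vartheta\to0$. Take $z'=z+\zeta+y_N$ with $N$ large. ∎

**Iteration.** Start with $0\ne r_0\in C_c^\infty(B_1)$, $D_0=0$ and $z_0=(1+L)^{-1}\partial_1r_0\ne0$. Choose $\vartheta\in C_c^\infty$ with $\int z_0\vartheta=2$. Apply Lemma 9 repeatedly, with $\eta=2^{-n-1}$ at step $n\ge0$, to obtain triples $(z_n,D_n,r_n)$.

Then $\|r_n\|_\infty\le2^{-n}\|r_0\|_\infty$. So $z_n$ converges uniformly to a continuous function $z$, and $\int z\vartheta\ge1$. The increments of $D_n$ have disjoint supports, so $D_n\to D$ pointwise and in $L^1$. The limit is divergence free, vanishes outside $B_1$, and satisfies $|D|\le\Lambda_0$. Passing to the limit in distributions gives the equation in (12).

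For the decay, use (6) to choose $R$ so large that $\omega_R=\omega(\cdot/R)$ satisfies $(1+L)\omega_R\ge0$. Choose $C$ with $C\omega_R\ge\sup_n\|z_n\|_\infty$ on $B_1$. Outside $B_1$ we have $(1+L)z_n=0$, and $z_n$ vanishes at infinity. Hence $\pm z_n-C\omega_R$ cannot have a positive maximum. Thus $|z_n|\le C'\omega$ uniformly in $n$, which proves (12).

**The evolution equation.** Apply Lemma 6 with $a=1$ and $c=-D_n$. Let $V_n$ and $Z_n$ be the solutions with data $\omega$ and $z_n$. Uniformly in $n$,
$$C_T^{-1}\omega\le V_n\le C_T\omega,\qquad|Z_n|\le C_T\omega,\qquad\|Z_n\|_\infty\le\|z_n\|_\infty.$$
Take weak-$*$ subsequential limits $V$ and $Z$. Since $D_n\to D$ in $L^1$, they solve $\partial_tu+Lu+\operatorname{div}(Du)=0$ with data $\omega$ and $z$.

By (12), $e^tz$ is another solution with datum $z$. It differs from $Z$ because $\|Z\|_\infty\le\|z\|_\infty$. For all sufficiently small $|\eta|$, the functions
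$$u_\eta=\frac{V+\eta(e^tz-Z)}{\int\omega}$$
are distinct, positive, bounded solutions with datum $\omega/\int\omega$. By (5), they are probability densities. ∎

## 8. Proof of Corollary 5

We use the superposition principle [RXZ, Theorem 1.5], combined with [JS, Theorem III.2.26] as in [BR, Section 4.1]. It gives the following statement. Let $a\ge0$ and $c$ be bounded and Borel. Then every narrowly continuous curve of probability measures solving
$$\partial_t\mu_t+L(a\mu_t)+\operatorname{div}(c\mu_t)=0$$
is the family of marginals of a weak solution of $dX_t=c(t,X_t)dt+a(t,X_{t-})^{1/(2s)}dS_t$.

Applying this to the solutions of Theorem 4 proves (c). Applying it to the solutions of Theorems 2 and 1(c), with $a=\beta(u)/u$ and $c=Db(u)$, gives existence in (a) and (b).

Conversely, by Itô's formula, the density of any weak solution of (4) is a nonnegative solution of (1). So the marginals are unique for a.e. $t$, and hence for all $t$ by narrow continuity. This completes (b).

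In case (a), the coefficients $a$ and $c$ are therefore the same a.e. for all weak solutions. Moreover, $a$ lies between two positive constants. Let $t_1<\dots<t_k$, and let $\xi\ge0$ be a bounded Borel function of $(X_{t_1},\dots,X_{t_k})$. For $t\ge t_k$, the measures
$$\pi_t(A)=\mathbb E[\xi\,\mathbf 1_A(X_t)]$$
are narrowly continuous, are absolutely continuous for a.e. $t$, and solve the linear equation above. By Theorem 2 with $B=ar$ and $G=cr$, they are determined by $\pi_{t_k}$. Induction on $k$ determines all finite-dimensional distributions of $X$. ∎
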